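\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leqc}{\leq_{\mathrm{c}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\begin{document}

\title{Peacocks nearby: a short constructive proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peacocks are the families of marginal laws of martingales. Gerhold and G\"ul\"um characterized,
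by explicit inequalities for call functions, the sequences of probability measures that lie within
a given infinity Wasserstein distance of a peacock. Their proof uses a lattice of measures,
Zorn's lemma, and a variational inequality. We give a short proof that needs none of these.
The peacock is defined by a formula, and the main step is to evaluate this formula on affine
functions. The argument carries over to continuous time, where it yields a criterion
without any continuity assumption.
\end{abstract}

\section{Introduction}

By a theorem of Strassen from 1965~\cite{St65}, the sequences of laws that occur as marginals of a
real martingale are precisely those that have finite first moments and increase in convex order.
Kellerer~\cite{Ke72} proved the analogue in continuous time, with a Markov martingale.
Following Hirsch, Profeta, Roynette, and Yor~\cite{HPRY}, families of this kind are called peacocks.

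Gerhold and G\"ul\"um~\cite{GG19} (see also the thesis~\cite{Gu16}) asked when a sequence of measures
can be turned into a peacock by moving each of its members by at most~$\epsilon$. Their main
theorem answers this for the infinity Wasserstein distance. They applied it in~\cite{GG20} to
option prices under bid-ask spreads, a topic recently taken up by Lee~\cite{Le26}.
A related problem, with two measures of which one is held fixed, leads to the Wasserstein
projections of Alfonsi, Corbetta, and Jourdain~\cite{ACJ20}; see also~\cite{JMP}.

The subject of this note is a simpler proof of the main theorem of~\cite{GG19}. The original proof,
which is the only one we know of, builds the peacock term by term. Each new measure is the
least element of its ball that dominates the previous one. To obtain this element, the authors
show that the measures with a given mean in a ball form a lattice (Lemma~3.1
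there\footnote{Numbers of statements in~\cite{GG19} refer to the revised arXiv version.}), and
apply Zorn's lemma. A perturbation argument with several cases then shows that its call function
solves a variational inequality (Theorem~4.1). From this they deduce (Corollary~4.2) that its value
at~$x$ has the form $f(y)+c(y,x)$ for some $y\in[-\infty,\infty]$. Here $f$ is the previous call
function and $c$ is an explicit kernel.

We keep the term-by-term strategy, and arrive at the same peacock, but we \emph{define} the new
call function to be
\[
  x\mapsto\sup_{y\in\setR}\,\bigl\{f(y)+c(y,x)\bigr\}.
\]
The criterion of~\cite{GG19} then just says that the iterated suprema stay below certain explicit
functions. The only point that is not immediate is that the supremum is convex in~$x$, since
$c(y,\cdot)$ in general is not. It is enough to check this for affine~$f$, and then the supremum can
be computed. This computation takes the place of all the steps listed above, and no result
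of~\cite{GG19} is used.

The devices involved are classical. The supremum is the formula of McShane~\cite{Mc34} for Lipschitz
extensions, with slope bounds that vary from point to point, and iterating it is ordinary dynamic
programming. Treating convex data as a supremum of affine data is familiar from Hopf's formula for
Hamilton--Jacobi equations~\cite{Ho65}. Our proof of the easy (``only if'') implication is in
substance that of~\cite{GG19}.

Section~\ref{se:not} recalls three standard facts about call functions. The theorem is stated in
Section~\ref{se:main} and proved in Section~\ref{se:proof}. Section~\ref{se:cont} extends it to
arbitrary sets of times.

\section{Notation and preliminaries}\label{se:not}

We write $\setM$ for the set of probability measures on~$\setR$ that have a finite first moment.
A measure $\mu\in\setM$ has mean~$\E\mu$, distribution function~$F_\mu$, and call function
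\[
  R_\mu(x)=\int (y-x)^+\,\mu(dy),\qquad x\in\setR.
\]
A prime denotes the right derivative, so that $R_\mu'=F_\mu-1$. Recall that a convex function
on~$\setR$ is a primitive of its right derivative. The words ``increasing'' and ``decreasing''
are meant in the weak sense, $\vee$ and $\wedge$ are the pointwise maximum and minimum,
and $\conv(f,g)$ is the largest convex function below $f\wedge g$.

\begin{definition}
Let $\mu,\nu\in\setM$. We write $\mu\leqc\nu$ if $\int\phi\,d\mu\leq\int\phi\,d\nu$ for all convex
$\phi:\setR\to\setR$. A family $(\nu_t)_{t\in T}$ in~$\setM$, with $T\subseteq\setR$, is a
\emph{peacock} if $\nu_s\leqc\nu_t$ whenever $s\leq t$. The \emph{infinity Wasserstein distance}
$W^\infty(\mu,\nu)$ is the infimum of $\|X-Y\|_\infty$ over all pairs of random variables with
$X\sim\mu$ and $Y\sim\nu$.
\end{definition}

\begin{prop}\label{pr:facts}
Let $\mu,\nu\in\setM$, $m\in\setR$, and $\epsilon\geq0$.
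\begin{enumerate}
\item A function $g:\setR\to\setR$ is the call function of a measure in~$\setM$ with mean~$m$ if and
only if it is convex and
\begin{equation}\label{eq:lim}
  \lim_{x\to\infty}g(x)=0,\qquad \lim_{x\to-\infty}\bigl(g(x)+x\bigr)=m.
\end{equation}
\item We have $\mu\leqc\nu$ if and only if $\E\mu=\E\nu$ and $R_\mu\leq R_\nu$.
\item We have $W^\infty(\mu,\nu)\leq\epsilon$ if and only if
$R_\mu'(x-\epsilon)\leq R_\nu'(x)\leq R_\mu'(x+\epsilon)$ for all $x\in\setR$.
\end{enumerate}
\end{prop}

These facts are also the starting point of~\cite{GG19}. For~(i) see Proposition~2.1 in~\cite{HR12},
and for~(ii) see Section~1.5 in~\cite{MS02}. The inequalities in~(iii) say that
$F_\mu\leq F_\nu(\cdot+\epsilon)$ and $F_\nu\leq F_\mu(\cdot+\epsilon)$. If
$W^\infty(\mu,\nu)\leq\epsilon$, then they hold with any $h>\epsilon$ in place of~$\epsilon$, and
hence for~$\epsilon$ by right-continuity. Conversely, they imply that the two quantile functions
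differ by at most~$\epsilon$, and evaluating both at the same uniform random variable gives a
suitable pair $(X,Y)$.

\section{Approximation by peacocks: discrete time}\label{se:main}

Let $\epsilon>0$, and let $(\mu_n)_{n\in\setN}$ be a sequence in~$\setM$ with call functions~$R_n$,
where $\setN=\{1,2,\dots\}$. Put
\[
  A_n(x)=R_n(x-\epsilon),\qquad B_n(x)=R_n(x+\epsilon),\qquad
  I=\bigcap_{n\in\setN}[\E\mu_n-\epsilon,\E\mu_n+\epsilon].
\]
Thus $A_n$ and $B_n$ are the call functions of two translates of~$\mu_n$, with means
$\E\mu_n+\epsilon$ and $\E\mu_n-\epsilon$, respectively. For $m\in I$ let
\begin{equation}\label{eq:minmax}
  R_n^{\min}=\bigl(A_n+m-\E\mu_n-\epsilon\bigr)\vee B_n,\qquad
  R_n^{\max}=\conv\bigl(B_n+m-\E\mu_n+\epsilon,\;A_n\bigr).
\end{equation}
The convex hull is finite, because $B_n$ lies below both of its arguments. These are the functions of
Proposition~3.2 in~\cite{GG19}; their interpretation is recovered in Corollary~\ref{co:extreme}
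below. For $N\in\setN$ and $x_1,\dots,x_N\in\setR$, let $\sigma_n=\sgn(x_{n-1}-x_n)$ and
\begin{multline}\label{eq:Phi}
  \Phi_N(x_1,\dots,x_N;m,\epsilon)=R_1^{\min}(x_1)\\
  +\sum_{n=2}^N\Bigl(R_n(x_n+\epsilon\sigma_n)-R_n(x_{n-1}+\epsilon\sigma_n)\Bigr)
  -R_{N+1}^{\max}(x_N).
\end{multline}

\begin{thm}[Gerhold and G\"ul\"um, Theorem~3.5 in~\cite{GG19}]\label{th:main}
Suppose that $I\neq\emptyset$. A peacock $(\nu_n)_{n\in\setN}$ with
\begin{equation}\label{eq:near}
  W^\infty(\mu_n,\nu_n)\leq\epsilon,\qquad n\in\setN,
\end{equation}
exists if and only if there is an $m\in I$ such that
\begin{equation}\label{eq:crit}
  \Phi_N(x_1,\dots,x_N;m,\epsilon)\leq0,\qquad N\in\setN,\ x_1,\dots,x_N\in\setR.
\end{equation}
For any such~$m$, the peacock can be chosen to have mean~$m$.
\end{thm}

\section{Proof and consequences of Theorem~\ref{th:main}}\label{se:proof}

We first consider a single measure~$\mu$, and drop the index~$n$. Call a function $g:\setR\to\setR$
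\emph{admissible} (for~$\mu$) if
\[
  g-A\ \text{is increasing}\qquad\text{and}\qquad g-B\ \text{is decreasing.}
\]
By Proposition~\ref{pr:facts}~(iii), $W^\infty(\mu,\nu)\leq\epsilon$ means exactly that $R_\nu$ is
admissible. Since $R$ is convex, $B-A$ is increasing, and so $A$ and~$B$ are admissible.
Like monotonicity, admissibility is preserved by adding constants and by taking
real-valued pointwise suprema or infima. Define
\[
  c(y,x)=\bigl(A(x)-A(y)\bigr)\wedge\bigl(B(x)-B(y)\bigr)=
  \begin{cases}A(x)-A(y),& y\leq x,\\ B(x)-B(y),& y\geq x.\end{cases}
\]
The first expression shows that $c(y,\cdot)$ is admissible. The second, which holds because $B-A$ is
increasing, shows that
\begin{equation}\label{eq:c}
  c(y,x)=R(x+\epsilon\sigma)-R(y+\epsilon\sigma),\qquad \sigma=\sgn(y-x).
\end{equation}
The proof rests on the operator
\[
  Hf(x)=\sup_{y\in\setR}\,\bigl\{f(y)+c(y,x)\bigr\}.
\]

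\begin{lem}\label{le:H}
Suppose that $f:\setR\to\setR$ has an admissible majorant.
\begin{enumerate}
\item $Hf$ is the least admissible majorant of~$f$.
\item If $f$ is convex, then so is $Hf$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Taking $y=x$ gives $Hf\geq f$. Let $g\geq f$ be admissible. Then $c(y,x)\leq g(x)-g(y)$, by the
monotonicity of $g-A$ if $y\leq x$, and by that of $g-B$ if $y\geq x$. Hence $Hf\leq g$. In
particular $Hf$ is real-valued, and it is admissible as the supremum of the admissible functions
$f(y)+c(y,\cdot)$.

(ii) The function~$f$ is the supremum of its affine minorants~$\ell$. Interchanging two suprema
gives $Hf=\sup_\ell H\ell$, so it suffices to show that each $H\ell$ is convex. If $\ell$ has
slope~$k$, then
\begin{align}
  H\ell(x)-\ell(x)
  &=\Bigl(\,\sup_{y\leq x}\int_y^x\bigl(A'(z)-k\bigr)\,dz\Bigr)\vee
    \Bigl(\,\sup_{y\geq x}\int_x^y\bigl(k-B'(z)\bigr)\,dz\Bigr)\notag\\
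  &=\Bigl(\int_{-\infty}^x\bigl(A'(z)-k\bigr)^+dz\Bigr)\vee
    \Bigl(\int_x^{\infty}\bigl(k-B'(z)\bigr)^+dz\Bigr).\label{eq:affine}
\end{align}
The second equality holds because $A'$ and $B'$ are increasing: on its side of~$x$, each integrand
is positive precisely on an interval adjacent to~$x$, which may be empty or unbounded.
The two integrals in~\eqref{eq:affine} are finite, as $H\ell\leq Hf$. They are primitives of the
increasing functions $(A'-k)^+$ and $-(k-B')^+$, and therefore convex in~$x$. So $H\ell$ is convex.
\end{proof}

The next observation is needed only for the ``only if'' part.

\begin{lem}\label{le:bounds}
If $\nu\in\setM$ has mean~$m$ and $W^\infty(\mu,\nu)\leq\epsilon$, then $|m-\E\mu|\leq\epsilon$ and
$R^{\min}\leq R_\nu\leq R^{\max}$.
\end{lem}

\begin{proof}
The monotone functions $R_\nu-A$ and $R_\nu-B$ lie between their limits at $\pm\infty$, that is,
\[
  m-\E\mu-\epsilon\leq R_\nu-A\leq0\leq R_\nu-B\leq m-\E\mu+\epsilon.
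\]
Since $R_\nu$ is convex, all claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H_n$ be the operator belonging to~$\mu_n$. For $m\in I$, define
\begin{equation}\label{eq:P}
  P_1=R_1^{\min},\qquad P_n=H_nP_{n-1},\quad n\geq2,
\end{equation}
where the value $+\infty$ is allowed for the moment. By~\eqref{eq:c}, the supremum of~\eqref{eq:Phi}
over $x_1,\dots,x_{N-1}$ equals $P_N(x_N)-R_{N+1}^{\max}(x_N)$. Thus \eqref{eq:crit} is the same as
\begin{equation}\label{eq:crit2}
  P_N\leq R_{N+1}^{\max},\qquad N\in\setN.
\end{equation}

Assume~\eqref{eq:crit2}. The function~$P_1$ is convex and admissible for~$\mu_1$, being the maximum
of two such functions. Since $P_N\leq R_{N+1}^{\max}\leq A_{N+1}$, Lemma~\ref{le:H} applies at every
step of~\eqref{eq:P}. It shows that each~$P_n$ is convex and admissible for~$\mu_n$, and that
$P_1\leq P_2\leq\cdots$. From $R_1^{\min}\leq P_n\leq R_{n+1}^{\max}$ and~\eqref{eq:minmax} we get
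\[
  B_1\leq P_n\leq A_{n+1}\qquad\text{and}\qquad
  A_1-(\E\mu_1+\epsilon)\leq P_n-m\leq B_{n+1}-(\E\mu_{n+1}-\epsilon).
\]
The first pair of bounds gives $P_n(x)\to0$ as $x\to\infty$, and the second gives $P_n(x)+x\to m$ as
$x\to-\infty$. By Proposition~\ref{pr:facts}, the $P_n$ are the call functions of a peacock with
mean~$m$ that satisfies~\eqref{eq:near}.

Conversely, let $(\nu_n)$ be a peacock satisfying~\eqref{eq:near}, and let $m$ be its mean.
Lemma~\ref{le:bounds} gives $m\in I$ and $P_1\leq R_{\nu_1}$. If $P_{n-1}\leq R_{\nu_{n-1}}$, then
$R_{\nu_n}$ is a majorant of~$P_{n-1}$ that is admissible for~$\mu_n$, so that $P_n\leq R_{\nu_n}$ by
Lemma~\ref{le:H}~(i). By induction and Lemma~\ref{le:bounds}, we obtain
$P_N\leq R_{\nu_N}\leq R_{\nu_{N+1}}\leq R_{N+1}^{\max}$ for all~$N$, which is~\eqref{eq:crit2}.
\end{proof}

\begin{rem}
The last paragraph shows that \eqref{eq:P} defines the least peacock with mean~$m$
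satisfying~\eqref{eq:near}, simultaneously for all~$n$. If the $\mu_n$ have finite support,
then \eqref{eq:affine} shows inductively that each~$P_n$ is a maximum of finitely many affine
functions, so that the members of this peacock have finite support, too. Finally, the proof never
uses that the radii of the balls agree, and so it also covers radii~$\epsilon_n$ depending on~$n$.
Compare Corollary~4.4 and Remark~4.5 in~\cite{GG19}.
\end{rem}

The two lemmas also yield Proposition~3.2 of~\cite{GG19}, which we will use in the next section.

\begin{cor}\label{co:extreme}
Let $\mu\in\setM$ and $|m-\E\mu|\leq\epsilon$. Then $R^{\min}$ and $R^{\max}$ are the call functions
of the least and the greatest element, in convex order, of
$\{\nu\in\setM:\E\nu=m,\ W^\infty(\mu,\nu)\leq\epsilon\}$.
\end{cor}

\begin{proof}
The functions $R^{\min}$ and $U=(B+m-\E\mu+\epsilon)\wedge A$ are admissible and
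satisfy~\eqref{eq:lim}. As $R^{\min}$ is convex, it is the call function of a measure in the given
set. Lemma~\ref{le:bounds} now gives $R^{\min}\leq R^{\max}\leq U$, and so $R^{\max}$
satisfies~\eqref{eq:lim}. By Lemma~\ref{le:H}, $HR^{\max}$ is an admissible convex function between
$R^{\max}$ and~$U$. It must equal $R^{\max}$, the largest convex function below~$U$. Hence
$R^{\max}$ also belongs to a measure in the set. Both measures are extremal by
Lemma~\ref{le:bounds}.
\end{proof}

\section{Approximation by peacocks: continuous time}\label{se:cont}

Let $\epsilon>0$, and let $(\mu_t)_{t\in T}$ be a family in~$\setM$, where $T\subseteq\setR$ is any
non-empty set. For $\mathcal T=\{t_1<\dots<t_{N+1}\}\subseteq T$ with $N\geq1$, let
$\Phi_{\mathcal T}$ be the function~\eqref{eq:Phi} formed from
$\mu_{t_1},\dots,\mu_{t_{N+1}}$.\footnote{In formula~(5.1) of~\cite{GG19}, the subtracted term in the
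sum is printed as $R_{t_{n-1}}(x_n+\epsilon\sigma_n)$. We read it as
$R_{t_n}(x_{n-1}+\epsilon\sigma_n)$, in line with the discrete time definition that it generalizes.}
Theorem~5.1 of~\cite{GG19} treats weakly left-continuous families on $[0,1]$, and the authors leave
open how far continuity can be dispensed with. It turns out to be needed only for restricting
the criterion to rational times.

\begin{thm}\label{th:cont}
Let $m\in\bigcap_{t\in T}[\E\mu_t-\epsilon,\E\mu_t+\epsilon]$.
\begin{enumerate}
\item There is a peacock $(\nu_t)_{t\in T}$ with mean~$m$ and $W^\infty(\mu_t,\nu_t)\leq\epsilon$
for all $t\in T$ if and only if $\Phi_{\mathcal T}(\,\cdot\,;m,\epsilon)\leq0$ for all
$\mathcal T$ as above.
\item If $T=[0,1]$ and $t\mapsto\mu_t$ is weakly left-continuous, then it suffices to require this
for $\mathcal T\subset\setQ$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Necessity is shown as in Theorem~\ref{th:main}, where only $\nu_1,\dots,\nu_{N+1}$ were used to
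bound~$\Phi_N$. For sufficiency, put $P_\tau=H_{t_N}\cdots H_{t_2}R_{t_1}^{\min}$ for each finite set
$\tau=\{t_1<\dots<t_N\}\subseteq T$; in particular $P_{\{t\}}=R_t^{\min}$. The hypothesis says that
$P_\tau\leq R_t^{\max}$ whenever $\max\tau<t$. As before, $P_\tau$ is convex and admissible
for~$\mu_{\max\tau}$. By Corollary~\ref{co:extreme}, $R_t^{\max}$ is admissible for~$\mu_t$ and
dominates~$P_{\{t\}}$. Lemma~\ref{le:H}~(i) therefore gives
\[
  P_\tau\leq P_{\tau\cup\{t\}}\leq R_t^{\max},\qquad \max\tau<t.
\]
It follows that $Q_t=\sup\{P_\tau:\max\tau=t\}$ increases with~$t$ and lies between $R_t^{\min}$
and~$R_t^{\max}$, so that it satisfies~\eqref{eq:lim}. As a supremum of convex functions admissible
for~$\mu_t$, it has these two properties as well. Thus the $Q_t$ are the call functions of the
required peacock.

(ii) Apply~(i) to the index set $\setQ\cap[0,1]$, and put $Q_t=\lim_{q\uparrow t}Q_q$ for
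irrational~$t$, where $q$ runs through the rationals. The extended family is increasing and consists
of convex functions between $Q_0$ and~$Q_1$, and so it defines a peacock with mean~$m$. For $y\leq x$
and rational~$q$, admissibility reads
\[
  A_q(x)-A_q(y)\leq Q_q(x)-Q_q(y)\leq B_q(x)-B_q(y).
\]
The outer terms are integrals of fixed bounded continuous functions with respect to~$\mu_q$.
Letting $q\uparrow t$ shows that $Q_t$ is admissible for~$\mu_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ20}
A.~Alfonsi, J.~Corbetta, and B.~Jourdain,
\emph{Sampling of probability measures in the convex order by Wasserstein projection},
Ann. Inst. Henri Poincar\'e Probab. Stat., 56 (2020), pp.~1706--1729.

\bibitem{GG19}
S.~Gerhold and I.~C. G\"ul\"um,
\emph{Peacocks nearby: approximating sequences of measures},
Stochastic Process. Appl., 129 (2019), pp.~2406--2436. arXiv:1512.06640.

\bibitem{GG20}
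S.~Gerhold and I.~C. G\"ul\"um,
\emph{Consistency of option prices under bid-ask spreads},
Math. Finance, 30 (2020), pp.~377--402.

\bibitem{Gu16}
I.~C. G\"ul\"um,
\emph{Consistency of option prices under bid-ask spreads and implied volatility slope asymptotics},
PhD thesis, TU Wien, 2016.

\bibitem{HPRY}
F.~Hirsch, C.~Profeta, B.~Roynette, and M.~Yor,
\emph{Peacocks and associated martingales, with explicit constructions},
Springer, Milan, 2011.

\bibitem{HR12}
F.~Hirsch and B.~Roynette,
\emph{A new proof of Kellerer's theorem},
ESAIM Probab. Stat., 16 (2012), pp.~48--60.

\bibitem{Ho65}
E.~Hopf,
\emph{Generalized solutions of non-linear equations of first order},
J. Math. Mech., 14 (1965), pp.~951--973.

\bibitem{JMP}
B.~Jourdain, W.~Margheriti, and G.~Pammer,
\emph{Lipschitz continuity of the Wasserstein projections in the convex order on the line},
arXiv:2208.10635, 2022.

\bibitem{Ke72}
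H.~G. Kellerer,
\emph{Markov-Komposition und eine Anwendung auf Martingale},
Math. Ann., 198 (1972), pp.~99--122.

\bibitem{Le26}
M.~Lee,
\emph{Multi-maturity consistency of option prices under bounded bid-ask spreads: a minimal
obstruction and an exact two-date basket operator},
arXiv:2607.27649, 2026.

\bibitem{Mc34}
E.~J. McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc., 40 (1934), pp.~837--842.

\bibitem{MS02}
A.~M\"uller and D.~Stoyan,
\emph{Comparison methods for stochastic models and risks},
Wiley, Chichester, 2002.

\bibitem{St65}
V.~Strassen,
\emph{The existence of probability measures with given marginals},
Ann. Math. Statist., 36 (1965), pp.~423--439.

\end{thebibliography}

\end{document}
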